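\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\om{{\omega}}
\newcommand\al{{\alpha}}
\newcommand\ep{{\epsilon}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\im{\operatorname{im}}
\newcommand\ct{\operatorname{ct}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\triv{\mathsf{triv}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[One $W$-type modules]{One $W$-type modules without the hermitian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple modules of a graded affine Hecke algebra that contain a single $W$-type. The finite reflection group $W$ and the complex parameters are arbitrary, and the modules are not assumed to be hermitian. Besides the modules of the kind studied by Barbasch--Moy and Ciubotaru--Moy, there are pairs of non-hermitian ones in types $A_n$, $D_{2n+1}$, $E_6$ and $I_2(2n+1)$. We list them and compute their central characters. In all cases, the Dirac cohomology is nonzero exactly when Vogan's conjecture allows it. As an application, we find all one $K$-type representations of split adjoint simple $p$-adic groups, with no condition on the infinitesimal character.
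\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of a split $p$-adic group with Iwahori fixed vectors can be studied through two reductions. Borel \cite{Bo} identified them with the simple modules of the Iwahori--Hecke algebra, and Lusztig \cite{L} passed from these to modules over graded affine Hecke algebras $\bH$. Restriction to a hyperspecial compact subgroup $K$ then corresponds to restriction to the Weyl group $W$.

The smallest $\bH$-modules are those with a single $W$-type. For Weyl groups, Barbasch and Moy \cite{BM3} classified the hermitian ones. Ciubotaru and Moy \cite{CM} proved that the Dirac operator of \cite{BCT} vanishes on these modules, and deduced their central characters. The $\operatorname{Ext}$-groups between them were recently computed in \cite{Che}, and a Cherednik algebra analogue is studied in \cite{C3}.

In \cite[\S3.2]{CM}, it is asked which $W$-types extend to $\bH$ if the hermitian condition is dropped. It is well known that all do in type $A$. For $D_{2n+1}$ and $E_6$, only a necessary condition is obtained there. We answer this question for every finite reflection group and all complex parameters, see Theorem \ref{t:main}. The necessary condition is not sufficient. In type $D_{2n+1}$, one of the two partitions labelling the $W$-type must be a rectangle. In type $E_6$, exactly seven of the ten candidates extend. Each $W$-type that occurs in this way has exactly two extensions, and we determine their central characters. We also find the analogues of the Barbasch--Moy modules for complex parameters and for the noncrystallographic groups.

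The nonvanishing theorem of \cite{CM} fails in this generality, but it has a sharp replacement. A one $W$-type module has nonzero Dirac cohomology if and only if its central character is attached to a genuine representation of the pin cover of $W$. We list the modules for which this fails. In type $A$, the nonvanishing follows from Chan's theorem on ladder representations \cite{Ch2}.

Finally, the classification in \cite{BM3} concerns real infinitesimal characters. In Theorem \ref{t:padic}, we remove this restriction for split adjoint simple groups. Further unitary one $K$-type representations appear precisely in types $B$, $C$ and $F_4$.

The proofs are case by case after a uniform reduction. In type $E$, we quote the hermitian list of \cite{BM3,CM} and the list of candidates of \cite{CM}, and we use the standard tables of characters and restrictions. We do not treat non-adjoint $p$-adic groups.

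\section{Graded Hecke algebras and the Dirac operator}

\subsection{The graded Hecke algebra}
Let $\Phi$ be an irreducible reduced root system, not necessarily crystallographic, spanning a Euclidean space $V$. Let $W$ be its reflection group, and fix a system of positive roots. Let $k:\Phi\to\bC$ be $W$-invariant. The lengths of the roots can be absorbed in $k$, so we assume $(\al,\al)=2$ for all $\al$. The algebra $\bH$ of \cite{L} is generated by $\bC[W]$ and the symmetric algebra of $V_\bC$, subject to
\[
s_\al\,\om\, s_\al=s_\al(\om)+k_\al(\om,\al)s_\al,\qquad \om\in V,\ \al\text{ simple}.
\]
Its central characters are the orbits $W\nu$, $\nu\in V_\bC$. Multiplying $k$ by a nonzero constant only rescales $V$ and $\nu$. So if $W$ has one class of reflections and $k\ne0$, we take $k=1$. Set
\[
p_\om=\frac12\sum_{\al>0}k_\al(\om,\al)s_\al,\qquad \wti\om=\om-p_\om .
\]
In terms of $W$ and the $\wti\om$, the defining relations of $\bH$ are \cite{RS,BCT}
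\begin{equation}\label{e:rel}
w\,\wti\om\, w^{-1}=\wti{w(\om)},\qquad [\wti\om_1,\wti\om_2]=-[p_{\om_1},p_{\om_2}].
\end{equation}
For real $k$, hermitian modules are defined using $w^*=w^{-1}$ and $\wti\om^*=-\wti\om$.

We use two involutions of $\bH$. The Iwahori--Matsumoto involution sends $w$ to $\sgn(w)w$ and $\om$ to $-\om$. The involution $\theta$ fixes $W$ and sends $\wti\om$ to $-\wti\om$. If $w_0$ is the longest element of $W$, then $\theta$ is the diagram automorphism $-w_0$ composed with conjugation by $w_0$. Both involutions negate central characters.

\subsection{The Dirac operator}
Let $C(V)$ be the Clifford algebra, with $v^2=-(v,v)$. Let $S$ be a simple complex $C(V)$-module, with an inner product for which $V$ acts by skew-adjoint operators. The elements $\wti s_\al=\al/\sqrt2$ generate the pin cover $\wti W$ of $W$. A $\wti W$-representation is genuine if the scalar $-1\in C(V)$ acts by $-1$. The operator
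\[
f=-\Bigl(\sum_{\al>0}k_\al\wti s_\al\Bigr)^2
\]
acts on each irreducible genuine representation $\wti\sigma$ by a scalar $f(\wti\sigma)$.

Let $X$ be an $\bH$-module with central character $\nu$, and let $\wti W$ act diagonally on $X\otimes S$. For an orthonormal basis $\{\om_i\}$ of $V$, the Dirac operator $D=\sum_i\wti\om_i\otimes\om_i$ on $X\otimes S$ satisfies \cite{BCT}
\begin{equation}\label{e:square}
D^2=-(\nu,\nu)+\tfrac12 f .
\end{equation}
The Dirac cohomology is $H^D(X)=\ker D/(\ker D\cap\im D)$. Both involutions above change $D$ to $-D$. Vogan's conjecture is the following statement.

\begin{theorem}[\cite{BCT}; \cite{C2} for complex $k$]\label{t:vogan}
To each irreducible genuine $\wti\sigma$ is attached a central character $\chi^{\wti\sigma}$, with $2(\chi^{\wti\sigma},\chi^{\wti\sigma})=f(\wti\sigma)$. If $\wti\sigma$ occurs in $H^D(X)$, then $\nu=\chi^{\wti\sigma}$.
\end{theorem}

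The characters $\chi^{\wti\sigma}$ are described in \cite{C1,COT,Ch1}.

\subsection{Nilpotent orbits}\label{s:nilp}
Suppose that $\Phi$ is of type $A$, $D$ or $E$, and $k=1$. Let $\mathfrak g$ be the corresponding Lie algebra. For a nilpotent $e\in\mathfrak g$, let $h_e$ be a middle element and $\mathcal B_e$ the Springer fiber. Let $\sigma(e,\psi)$ denote the Springer representations, normalized so that the regular orbit gives $\triv$. For a set $J$ of simple roots, write $W_J$, $\bH_J$, $\mathfrak l_J$ for the parabolic subgroup, the parabolic subalgebra and the Levi subalgebra. We need three known facts.
\begin{enumerate}
\item[(N1)] Each $\chi^{\wti\sigma}$ equals $h_e/2$ for some $e$ with solvable centralizer \cite{C1}.
\item[(N2)] Let $X$ be simple with real central character. There exist $J$, a distinguished nilpotent $e\in\mathfrak l_J$, and a simple $\bH_J$-submodule $U\subset X$ with the following properties. The restriction $U|_{W_J}$ is an isotypic part, for the component group of $e$, of the cohomology of the Springer fiber of $e$ in $\mathfrak l_J$. Moreover, $X$ contains some $\sigma(e,\psi)$. This is the Langlands classification \cite{KL,BM1}, twisted by the Iwahori--Matsumoto involution.
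\item[(N3)] If $\sigma(e,\psi)$ has a nonzero $W_J$-fixed vector, then the closure of the orbit of $e$ contains a regular nilpotent element $e_J$ of $\mathfrak l_J$. This follows from $\Ind_{W_J}^W\triv\cong H^\bullet(\mathcal B_{e_J})$ and \cite{BoM}; see \cite{AL}.
\end{enumerate}

\section{Modules with one $W$-type}

\subsection{The operators $\wti\om$}
A \emph{one $W$-type module} is a simple $\bH$-module $X$ with $X|_W=\sigma\otimes M$, where $\sigma$ is irreducible and $M$ is a multiplicity space. No hermitian form is assumed. Let $q_\om$ be the action of $\wti\om$ on $X$. By (\ref{e:rel}), the $\bH$-structures on $\sigma\otimes M$ are the $W$-equivariant maps $q:V\to\End(\sigma\otimes M)$ with
\begin{equation}\label{e:q}
[q_{\om_1},q_{\om_2}]=-[p_{\om_1},p_{\om_2}].
\end{equation}
We call $X$ \emph{flat} if $q=0$. We call $\sigma$ flat if it carries such a module, that is, if the operators $\sigma(p_\om)$ commute. For real $k$, flat modules are clearly unitary, and hermitian modules with $\dim M=1$ are flat by \cite[\S3.1]{CM}.

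Let $m(\sigma)=\dim\Hom_W[V\otimes\sigma,\sigma]$. If $-1\in W$, then $m(\sigma)=0$. The remaining groups are $A_{n-1}$, $D_n$ with $n$ odd, $E_6$, and $I_2(m)$ with $m$ odd. In the last three cases $m(\sigma)\le1$, with equality exactly for the following $\sigma$.
\begin{itemize}
\item $D_n$: $\sigma=\lambda\times\mu$, where $\lambda$ is obtained from $\mu$ by adding one box.
\item $E_6$: $\phi_{20,2}$, $\phi_{60,5}$, $\phi_{60,8}$, $\phi_{81,6}$, $\phi_{64,4}$, $\phi_{90,8}$ and their twists by $\sgn$, in the notation of \cite{Ca}.
\item $I_2(m)$: the representation $\rho_{(m-1)/2}$ of section \ref{s:dih}.
\end{itemize}
The first two are proved in \cite[\S3.2]{CM}. The third follows from $V\otimes\rho_j=\rho_{j-1}+\rho_{j+1}$.

\begin{lemma}\label{l:coset}
Let $Y\ne0$ be a representation of a subgroup $W'\subset W$, and suppose that $\Ind_{W'}^WY$ is isotypic. For every reflection $s\notin W'$, we have $\sum ss'=0$ on $Y$, where $s'$ runs over the conjugates of $s$ in $sW'$. In particular, $W'$ is not the stabilizer of a nonzero vector of $V_\bC$.
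\end{lemma}

\begin{proof}
The sum of the conjugates of $s$ acts by a scalar, so it preserves $1\otimes Y$. Taking the component in $s\otimes Y$ gives the identity. If $W'$ is the stabilizer of $x\neq0$, choose $s$ with $sx\ne x$. No other reflection sends $x$ to $sx$, so the sum equals $1$, a contradiction.
\end{proof}

\begin{proposition}\label{p:basic}
Let $X$ be a one $W$-type module with $W$-type $\sigma$.
\begin{enumerate}
\item If $k=0$ or $m(\sigma)=0$, then $X$ is flat and $\dim M=1$.
\item If $m(\sigma)=1$, then $\dim M=1$, and $X$, $X^\theta$ are the only extensions of $\sigma$. They are isomorphic exactly when $X$ is flat.
\item If $k$ is real, then $X$ has real central character.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $m(\sigma)=0$, then $q=0$ by equivariance. If $k=0$, then $X$ is induced from a module on which $V$ acts by a weight $x$, over the stabilizer of $x$. Lemma \ref{l:coset} gives $x=0$. In both cases $\dim M=1$, since $X$ is simple.

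(2) Write $q=q^0\otimes u$, where $q^0$ spans $\Hom_W[V,\End\sigma]$ and $u\in\End M$. An eigenvector of $u$ gives a submodule, so $\dim M=1$. The operators $q^0_\om$ do not all commute, since otherwise they would define a non-flat module for $k=0$. Hence (\ref{e:q}) determines $u^2$. By Schur's lemma, different $q$ give nonisomorphic modules.

(3) A simple module whose central character has imaginary part $x\ne0$ is induced from the parabolic subalgebra of the stabilizer of a conjugate of $x$ \cite{L,BM2}. Lemma \ref{l:coset} excludes this.
\end{proof}

\subsection{Classification and Dirac cohomology}
The content of the box $a$ in row $i$ and column $j$ is $\ct(a)=j-i$. Let $\ct(\lambda)$ be the vector of contents of a partition $\lambda$. For a rectangle $R$ with $l$ rows and $d$ columns, let $\nu_R\in\bR_{\ge0}^{2dl}$ be $h_e/2$, where $e\in\mathfrak{so}(4dl)$ has Jordan blocks
\[
2d+2l-1,\ 2d+2l-3,\ \dots,\ 2|d-l|+1 .
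\]
In type $E$, the fundamental weights $\varpi_i$ are numbered as in Bourbaki.

\begin{theorem}\label{t:main}
Let $W$ be an irreducible finite reflection group, and let $k$ be any complex parameter function. Let $X$ be a one $W$-type module with $W$-type $\sigma$. Then $X|_W=\sigma$, and the following hold.
\begin{enumerate}
\item If $\sigma$ is flat, it has no other extension to $\bH$. For $k\ne0$, the flat $W$-types are the rectangles in type $A$, those of \cite{BM3} in type $E$ (see \cite[Tables 1--3]{CM}), and those of Propositions \ref{p:B}, \ref{p:dih} and \ref{p:FH} in the other types.
\item If $\sigma$ is not flat, then $k=1$ up to scaling, and $\sigma$ is in the list below. Each $\sigma$ in the list has exactly two extensions, with central characters $\nu$ and $-\nu$. They are not hermitian.
\begin{enumerate}
\item $A_{n-1}$: $\sigma_\lambda$, where $\lambda$ is not a rectangle. Here $\nu$ is $\ct(\lambda)$ with its mean subtracted from each entry.
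\item $D_n$, $n\ge5$ odd: $\lambda\times\mu$, where $\lambda$ is $\mu$ plus one box, and $\lambda$ or $\mu$ is a rectangle $R$. If $\mu=R$, then $\nu=(\nu_R,d+l)$. If $\lambda=R$, then $\nu$ is $\nu_R$ with one coordinate $|d-l|$ deleted.
\item $E_6$: $\phi_{20,2}$ and $\phi_{20,20}$, with $\nu=h_e/2$ for $e=E_6(a_1)$; $\phi_{60,5}$, $\phi_{60,8}$ and $\phi_{60,11}$, with $\nu=h_e/2$ for $e=E_6(a_3)$; $\phi_{81,6}$ and $\phi_{81,10}$, with $\nu=\varpi_1+\varpi_2+\varpi_3+\varpi_5$.
\item $I_2(m)$, $m\ge5$ odd: $\rho_{(m-1)/2}$, with $\nu=\al/(2\cos\frac\pi m)$ for a root $\al$.
\end{enumerate}
\item $H^D(X)$ is the sum of the isotypic components $\wti\sigma$ of $\sigma\otimes S$ for which $\chi^{\wti\sigma}$ is the central character of $X$. It equals $\sigma\otimes S$ if and only if $X$ is flat.
\item $H^D(X)\ne0$ if and only if the central character of $X$ is of the form $\chi^{\wti\sigma}$. This fails exactly in the following cases: in (a), when the Frobenius coordinates $(a_i\,|\,b_i)$ of $\lambda$ have $a_i-b_i$ nonconstant; in (b), when $\lambda$ is a square; in (c), when $\dim\sigma=81$.
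\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We will see that on every non-flat module the operators $q_\om$, $\om\in V$, are self-adjoint for the $W$-invariant inner product. Such a module is therefore not hermitian, and (3) follows from the next lemma.

\begin{lemma}\label{l:dirac}
Suppose that $X|_W=\sigma$, and that all $q_\om$, $\om\in V$, are self-adjoint.
\begin{enumerate}
\item Statement (3) of Theorem \ref{t:main} holds for $X$.
\item If $\dim V$ is even and $\operatorname{tr}\sigma(w)\ne0$ for some $w$ with $\det_V(1-w)\neq0$, then $H^D(X)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $D$ is skew-adjoint, so $H^D(X)=\ker D=\ker D^2$. Now apply (\ref{e:square}) and Theorem \ref{t:vogan}. The $\om_i$ are linearly independent on $S$, so $D=0$ only if $q=0$.

(2) This is the index argument of \cite{COT}. Under the even subgroup $\wti W^+$ of $\wti W$, we have $S=S^+\oplus S^-$. If $\ker D=0$, then $D$ is a $\wti W^+$-isomorphism from $X\otimes S^+$ to $X\otimes S^-$. But the trace of a lift of $w$ on $S^+-S^-$ has squared modulus $\det_V(1-w)\ne0$.
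\end{proof}

\begin{lemma}\label{l:flat}
A $W$-type $\sigma$ is flat if and only if $f$ is a scalar on $\sigma\otimes S$.
\end{lemma}

\begin{proof}
If $\sigma$ is flat, apply (\ref{e:square}) with $D=0$. For the converse, note that $\sum_\al k_\al\wti s_\al$ acts on $\sigma\otimes S$ by $\sqrt2\sum_ip_{\om_i}\otimes\om_i$. Hence
\[
\tfrac12f=\sum_ip_{\om_i}^2\otimes1-\sum_{i<j}[p_{\om_i},p_{\om_j}]\otimes\om_i\om_j .
\]
The operators $1$ and $\om_i\om_j$, $i<j$, are linearly independent on $S$. So if $f$ is a scalar, all the commutators vanish.
\end{proof}

\subsection{Type $A_{n-1}$}
Let $k=1$, and take the positive roots $\ep_j-\ep_i$, $j>i$. Let $x_j$ be the action of the projection of $\ep_j$ to $V$. Write $s_{ij}$ for the transpositions and $s=s_{n-1,n}$, so that $x_{n-1}=sx_ns-s$. We argue in the style of \cite{OV}.

Let $X|_W=\sigma_\lambda\otimes M$. Since $x_n$ commutes with $S_{n-1}$, it acts on $\sigma_{\lambda-a}\otimes M$ by some $y_a\in\End M$, for each removable box $a$. Let $a\ne b$ be removable, and put $r=\ct(a)-\ct(b)$, so $|r|\ge2$. On the multiplicity space of the $S_{n-2}$-type $\sigma_{\lambda-a-b}$, Young's orthogonal form gives
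\[
s=\begin{pmatrix}r^{-1}&\sqrt{1-r^{-2}}\\ \sqrt{1-r^{-2}}&-r^{-1}\end{pmatrix},\qquad
x_n=\begin{pmatrix}y_a&0\\0&y_b\end{pmatrix}.
\]
The first row of the equation $[x_n,x_{n-1}]=0$ yields
\[
[y_a,y_b]=0,\qquad (y_a-y_b)(y_a-y_b-r)=0 .
\]
A common eigenvector of the $y_a$ gives a submodule, so $\dim M=1$.

Suppose that $y_a=y_b$ for one pair, and let $c$ be a third removable box. Then $y_a-y_c=y_b-y_c$ must vanish, because $\ct(a)\ne\ct(b)$. So either $y_a$ or $y_a-\ct(a)$ is independent of $a$. The constant is fixed by $\sum x_j=0$, so there are at most two modules.

The Jucys--Murphy elements give a module $X$, with $x_j=\sum_{i<j}s_{ij}$ up to an additive constant. It has the central character stated in (2a). On it, $\wti\ep_j$ acts by $\frac12\sum_{i\ne j}s_{ij}$ up to a real constant. This operator is self-adjoint, and it is a scalar exactly when $\lambda$ is a rectangle. Thus $X$ and $X^\theta$ are all the extensions, and they coincide exactly for rectangles.

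The entries of $\ct(\lambda)$ of multiplicity at least $i$ form the interval $[-b_i,a_i]$. So $-\nu\in W\nu$ if and only if $a_i-b_i$ is constant. If this fails, $\nu$ is not of the form $\chi^{\wti\sigma}$, by (N1). If it holds, then $\nu=h_e/2$, where $e$ has the distinct Jordan blocks $a_i+b_i+1$. Now $X$ is a ladder module, whose segments are the rows of $\lambda$. A ladder module with such a central character has nonzero Dirac cohomology, by \cite[Theorem 1.3]{Ch2}. This proves the theorem in type $A$.

\subsection{Types $B_n$ and $D_n$}\label{s:BD}
Take the positive roots $\ep_j\pm\ep_i$, $j>i$, with parameter $k$, and $\sqrt2\ep_j$, with parameter $\sqrt2c$. Type $D_n$ is covered by $c=0$. Let $t_j$ be the sign changes, and set
\[
L_j=ct_j+\frac k2\sum_{i<j}s_{ij}(1+t_it_j),\qquad s=s_{n-1,n},\qquad P=\frac12(1-t_{n-1}t_n).
\]
The representation $\lambda\times\mu$ has an orthonormal basis of standard bitableaux. If $j$ lies in the box $a$, then $t_j$ acts by $\pm1$ according to the component of $a$, and $L_j$ acts by $\pm c+k\ct(a)$. If $n-1$ and $n$ lie in different components, $s$ interchanges them. Otherwise $s$ acts by Young's orthogonal form. We have $p_{\ep_n}=L_n$ and $p_{\ep_{n-1}}=L_{n-1}-ksP$. Therefore
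\begin{equation}\label{e:B}
[p_{\ep_n},p_{\ep_{n-1}}]=-k(L_n-L_{n-1})sP .
\end{equation}
Both sides of (\ref{e:q}) are $W$-equivariant, so it suffices to check (\ref{e:q}) for the pair $\ep_n,\ep_{n-1}$. Formula (\ref{e:B}) immediately extends the result of \cite{BM3} to complex parameters.

\begin{proposition}\label{p:B}
The $W$-type $\lambda\times\mu$ is flat if and only if $k=0$, or $\lambda$ or $\mu$ is empty, or both are rectangles whose corners $a\in\lambda$, $a'\in\mu$ satisfy $k(\ct(a')-\ct(a))=2c$. In type $D_n$ the same holds with $c=0$, also for the halves $(\lambda\times\lambda)^\pm$.
\end{proposition}

Now let $c=0$ and $k=1$. The flat module $\kappa\times0$ has central character $\ct(\kappa)$. By \cite[\S3.6]{CM},
\begin{equation}\label{e:LR}
(\lambda\times\mu)\otimes S=\sum_\kappa c^\kappa_{\lambda,\mu^t}\,(\kappa\times0)\otimes S_\kappa,
\end{equation}
where the $S_\kappa$ are spin modules and the coefficients are those of Littlewood--Richardson. The row-wise sum $\kappa=\lambda+\mu^t$ always occurs. So for a rectangle $R$, the flat modules $(R\times R)^\pm$ have central character $\ct(R+R^t)$, up to signs of the coordinates. For $l\le d$, the Frobenius coordinates of $R+R^t$ are $(d+l-i\,|\,d-i)$, $1\le i\le l$. It follows, symmetrically in $d$ and $l$, that this central character is $\nu_R$ up to signs.

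\begin{proof}[Proof of Theorem \ref{t:main} in type $D_n$]
We may assume that $n$ is odd and $\sigma=\lambda\times\mu$, where $\lambda=\mu\cup\{b\}$. Let $\iota$ be the involution of $(\lambda\times\mu)\oplus(\mu\times\lambda)$ that interchanges the two components of a bitableau. It commutes with $W(D_n)$, and we identify $\sigma$ with its fixed space.

Define a self-adjoint operator $Q$ on the direct sum as follows. If $n$ lies in the box $b$ of the larger component, $Q$ moves that box to the other component. Otherwise $Q$ kills the bitableau. Then $Q$ commutes with $\iota$ and $W(B_{n-1})$, and anticommutes with $t_n$. So $\ep_n\mapsto Q$ extends to a nonzero equivariant map $V\to\End\sigma$, which sends $\ep_{n-1}$ to $Q'=sQs$. Since $m(\sigma)=1$, we have $q_{\ep_n}=uQ$ for a scalar $u$. Equation (\ref{e:q}) becomes
\begin{equation}\label{e:D}
u^2[Q,Q']=(L_n-L_{n-1})sP .
\end{equation}
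Both sides commute with $\iota$ and preserve $\lambda\times\mu$. So we may test (\ref{e:D}) on bitableaux $T$ of shape $(\lambda,\mu)$.

Suppose that $n-1$ and $n$ lie in the same component. Once one of them has been moved, the other lies in the smaller component. Hence $QQ'T=Q'QT=0$, and $PT=0$ as well.

Otherwise, conjugating by $s$, we may assume that $n$ lies in a box $a\in\lambda$ and $n-1$ in a box $a'\in\mu$. Then $Q'T=0$, and $QT=0$ unless $a=b$. If $a=b$, then both entries lie in the second component of $QT$. The coefficient of $QT$ in $sQT$ is $(\ct(b)-\ct(a'))^{-1}$, and $Q$ kills the other term. Thus
\[
[Q,Q']T=-\frac{\delta_{a,b}}{\ct(b)-\ct(a')}\,sT,\qquad (L_n-L_{n-1})sPT=(\ct(a')-\ct(a))\,sT .
\]
So (\ref{e:D}) holds if and only if, for every removable box $a'$ of $\mu$,
\begin{enumerate}
\item[(i)] $u^2=(\ct(b)-\ct(a'))^2$, and
\item[(ii)] $\ct(a)=\ct(a')$ for every removable box $a\ne b$ of $\lambda$.
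\end{enumerate}
If $\lambda$ is not a rectangle, (ii) forces $\mu$ to have only one removable box. Conversely, if $\mu$ is a rectangle, then (ii) holds and (i) has a solution. If $\lambda$ is a rectangle, then (ii) is empty and (i) says $u=\pm1$. In all cases $u$ is real and nonzero. This gives the list in (2b).

\smallskip
\emph{Central characters.} Let $\mu=R$, with corner $a'$. On $X$, the element $\ep_n$ acts by $L_n+uQ$. On the subspace $R\times R$ where $n$ lies in $b$, we have $Q^2=1$, and $Q$ anticommutes with $t_1t_n$. So the eigenvalues of $\ep_n$ there are $\ct(a')$ and $2\ct(b)-\ct(a')=\pm(d+l)$. On the complement, $\ep_n$ acts by $\ct(a')$. The eigenspace for $\pm(d+l)$ is therefore a module $(R\times R)^\pm$ of type $D_{n-1}$, which is flat since $n-1$ is even. Hence $\nu=(\nu_R,d+l)$ up to signs.

Let $\lambda=R$. The flat module $(R\times R)^+$ of type $D_{n+1}$ restricts to $\lambda\times\mu$ on $W(D_n)$, and $\ep_{n+1}$ acts on it by $L_{n+1}=d-l$. So its restriction is $X$ or $X^\theta$, and $\nu$ is as stated. Since $n$ is odd, the signs of the coordinates do not affect the pair $\pm W\nu$.

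\smallskip
\emph{Dirac cohomology.} Suppose that $\lambda$ is not a square. Tensoring with $\sgn$ transposes $\lambda$ and $\mu$. So we may assume that $b$ is in the first row if $\mu=R$, and otherwise that $d>l$. Put $\kappa=\lambda+\mu^t$. In the first case, $\kappa$ is $R+R^t$ plus a box of content $d+l$. In the second, it is $R+R^t$ minus a box of content $l-d$. Thus $\ct(\kappa)=\nu$ up to signs and order. By (\ref{e:square}) and (\ref{e:LR}), $\ker D^2\neq0$, so $H^D(X)\ne0$.

Suppose that $\lambda$ is a $d\times d$ square. Among the numbers $\pm\nu_i$, the value $0$ occurs $2d-2$ times and the value $1$ occurs $2d-1$ times. This is impossible for $h_e/2$. By (N1), $\nu$ is not of the form $\chi^{\wti\sigma}$, and $H^D(X)=0$.
\end{proof}

\subsection{Type $E_6$}
Let $k=1$. By the Iwahori--Matsumoto involution, it suffices to consider $\sigma$ up to tensoring with $\sgn$. None of the six candidates is flat \cite[Table 1]{CM}.

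\smallskip
\emph{Nonexistence.} The $W$-types $\phi_{64,4}$ and $\phi_{90,8}$ are Springer representations for the orbits $D_5(a_1)$ and $D_4(a_1)$. Suppose that one of them extends to a module $X$. By Proposition \ref{p:basic}(3), we may apply (N2). Then $J$ is of type $D_5$ or $D_4$, and $e$ is subregular in $\mathfrak l_J$. The component group of $e$ in the adjoint group of $\mathfrak l_J$ is trivial. So $U|_{W_J}$ is the whole cohomology of the Springer fiber, and it contains $H^0=\triv$. By (N3), $e_J$ lies in the closure of the orbit of $e$. This is absurd, since $e_J$ has the larger orbit.

\smallskip
\emph{Existence.} We restrict flat modules from $E_7$. Write $N(\tau)$ for the scalar by which the sum of all reflections acts on an irreducible representation $\tau$. Let $\sigma'$ be a flat $W(E_7)$-type, with central character $\nu'$. The weight $\varpi_7$ commutes with the subalgebra $\bH$ of type $E_6$. It is minuscule, so $p_{\varpi_7}$ acts on a $W(E_6)$-constituent $\sigma$ of $\sigma'$ by $\frac12(N(\sigma')-N(\sigma))$.

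If $\sigma$ is a whole eigenspace of $\varpi_7$, it is therefore an $\bH$-module. On it, $q_\om$ is the difference of the elements $p_\om$ for $E_7$ and $E_6$, so it is self-adjoint. Since $(\varpi_7,\varpi_7)=3/2$, its central character $\nu$ satisfies
\begin{equation}\label{e:norm}
2(\nu,\nu)=2(\nu',\nu')-\tfrac13\bigl(N(\sigma')-N(\sigma)\bigr)^2 .
\end{equation}
In Table \ref{tab:E6}, the flat types $\sigma'$ and the orbits $e'$ with $\nu'=h_{e'}/2$ are from \cite[Table 2]{CM}. The restrictions $\sigma+\tau$ and the values of $N$ are from the tables in \cite{Al,GP}. In each row $N(\sigma)\ne N(\tau)$, so $\sigma$ extends to $\bH$. By Proposition \ref{p:basic}(2), it has exactly two extensions. As a check, (\ref{e:norm}) applied to the flat types $\tau$ gives $156,12,36,36$, in agreement with \cite[Table 1]{CM}.

\begin{table}[h]
\caption{Restrictions from $E_7$ to $E_6$}\label{tab:E6}
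\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\sigma'$&$e'$&$2(\nu',\nu')$&$\sigma+\tau$&$N(\sigma'),N(\sigma),N(\tau)$&$2(\nu,\nu)$\\
\hline
$\phi_{21,3}$&$E_7(a_2)$&$159$&$\phi_{20,2}+\phi_{1,0}$&$33,\ 18,\ 36$&$84$\\
$\phi_{70,9}$&$E_7(a_5)$&$39$&$\phi_{60,5}+\phi_{10,9}$&$9,\ 6,\ 0$&$36$\\
$\phi_{84,12}$&$E_7(a_5)$&$39$&$\phi_{60,8}+\phi_{24,6}$&$3,\ 0,\ 6$&$36$\\
$\phi_{105,12}$&$E_7(a_4)$&$63$&$\phi_{81,6}+\phi_{24,12}$&$3,\ 4,\ -6$&$188/3$\\
\hline
\end{tabular}
\end{table}

\emph{Dirac cohomology and central characters.} The orbits with solvable centralizer are
\[
E_6,\ E_6(a_1),\ D_5,\ E_6(a_3),\ D_5(a_1),\ A_4+A_1,\ D_4(a_1).
\]
For these, $2(h_e/2,h_e/2)$ equals $156,84,60,36,30,21,12$, respectively. The elements of the class $3A_2$ have no fixed vectors in $V$. On this class, the characters $\phi_{20,2}$, $\phi_{60,5}$, $\phi_{60,8}$ take the values $2$, $6$, $-3$. By Lemma \ref{l:dirac}(2), their extensions have nonzero Dirac cohomology. Then (N1) and the last column of Table \ref{tab:E6} identify $\nu$. For $\phi_{81,6}$, the value $188/3$ shows that $\nu$ is not of the form $\chi^{\wti\sigma}$, so $H^D(X)=0$.

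It remains to find $\nu$ for $\phi_{81,6}$, which is the Springer representation of the orbit $A_4$. By (N2), $X$ contains a weight vector $v$ fixed by some $W_J$ of type $A_4$. The set $J$ lies in a set $I$ of type $D_5$. Replacing $X$ by $X^\theta$ if necessary, we may assume that $I=\{1,\dots,5\}$. The module $\bH_Iv=\bC[W_I]v$ is a quotient of
\[
\Ind_{W_J}^{W_I}\triv=(5)\times0+(4)\times(1)+(3)\times(2).
\]
The first two summands have $W(D_4)$-fixed vectors. They are excluded by (N3), because the orbits $A_4$ and $D_4$ are distinct and have the same dimension.

So $\bH_Iv=(3)\times(2)$. By section \ref{s:BD}, its central character is $\nu_I=(3,2,1,1,0)$, which is $W_I$-conjugate to $-\nu_I$. Thus $\nu=\nu_I+t\varpi_6$, where $15+\frac43t^2=\frac{94}3$, that is, $t=\pm\frac72$. Finally, $\nu_I+\frac72\varpi_6=\varpi_1+\varpi_2+\varpi_3+\varpi_5$. This proves the theorem in type $E_6$.

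\begin{remark}
In types $A$ and $D$, the list in Theorem \ref{t:main}(2) has the same shape as the list of non-rectangular principal nilpotent pairs \cite{Gi,EP}. The correspondence does not extend to $E_6$. The members of a principal pair are Richardson elements, whereas the Springer orbit $A_3+A_1$ of $\phi_{60,8}$ is not even special.
\end{remark}

\subsection{Dihedral groups}\label{s:dih}
Let $W$ be of type $I_2(m)$. For $0\le i<m$, let $\al_i$ be the positive root at angle $\pi i/m$, with reflection $s_i$ and parameter $k_i$. Put $\eta=\pi/m$ and $\xi^x=e^{2\eta x\sqrt{-1}}$. The irreducible two-dimensional representations are
\[
\rho_j(s_i)=\xi^{ij}E_{12}+\xi^{-ij}E_{21},\qquad 1\le j<m/2,
\]
where $E_{12}$, $E_{21}$ are matrix units. One-dimensional representations are always flat.

\begin{proposition}\label{p:dih}
Let $k\ne0$. If $m$ is odd, no $\rho_j$ is flat. If $m$ is even, $\rho_j$ is flat if and only if
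\[
(k_0\cos 2j\eta+k_1\cos\eta)(k_1\cos2j\eta+k_0\cos\eta)=0 .
\]
\end{proposition}

\begin{proof}
Define $\om_\pm\in V_\bC$ by $(\om_\pm,\al_i)=2\xi^{\pm i/2}$. Set $g(x)=\sum_ik_i\xi^{ix}$ and $F(x)=g(x)g(-x)$. Then $\rho_j(p_{\om_\pm})=g(j\pm\frac12)E_{12}+g(-j\pm\frac12)E_{21}$, and so
\[
\rho_j([p_{\om_+},p_{\om_-}])=\bigl(F(j+\tfrac12)-F(j-\tfrac12)\bigr)\operatorname{diag}(1,-1).
\]
Let $x$ be half an odd integer. If $m$ is odd and $k=1$, then $g(x)=2/(1-\xi^x)$ and $F(x)=\sin^{-2}\eta x$. This is strictly decreasing for $0<x\le m/2$. If $m$ is even, then $g(x)=2(k_0+k_1\xi^x)/(1-\xi^{2x})$, so
\[
F(x)=(k_0^2+k_1^2+2k_0k_1\cos2\eta x)/\sin^2 2\eta x .
\]
Put $c_\pm=\cos(2j\pm1)\eta$. Since $c_+\neq c_-$, the equation $F(j+\frac12)=F(j-\frac12)$ reduces to $(k_0^2+k_1^2)(c_++c_-)+2k_0k_1(1+c_+c_-)=0$. The left side is twice the stated product.
\end{proof}

Now let $m$ be odd, $k=1$ and $j=(m-1)/2$. Equivariance gives $q_{\om_+}=uE_{12}$ and $q_{\om_-}=-uE_{21}$. Equation (\ref{e:q}) becomes
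\[
u^2=F(j+\tfrac12)-F(j-\tfrac12)=-\tan^2\eta .
\]
So there are two modules. As $u$ is imaginary, $q_\om$ is self-adjoint for real $\om$. For $u=\sqrt{-1}\tan\eta$, both $\om_+^2$ and $\om_+\om_-$ act by $\cos^{-2}\eta$. Hence the weights are $\pm\al_0/(2\cos\eta)$. The trace of the rotation $s_1s_0$ is $2\cos2j\eta\ne0$, so $H^D(X)\neq0$ by Lemma \ref{l:dirac}(2). This proves the theorem for dihedral groups.

\subsection{Types $F_4$, $H_3$ and $H_4$}
Here $-1\in W$, so all one $W$-type modules are flat, and we apply Lemma \ref{l:flat}. Expanding the square defining $f$ gives
\begin{equation}\label{e:f}
f=\sum_{\al>0}k_\al^2+\sum_{\Psi}f_\Psi,
\end{equation}
where $\Psi$ runs over the parabolic subsystems of rank two. If $\Psi$ has type $I_2(m)$, then $f_\Psi=\sum_{i\ne i'}k_ik_{i'}r^{i-i'}$. Here $r\in\wti W^+$ is a lift of a rotation by $2\pi/m$, with eigenvalues $e^{\pm\pi\sqrt{-1}/m}$ on $S$, so that $r^m=-1$. For $m=2,3,4,5$, this gives respectively
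\[
0,\qquad k_0^2(r+r^{-1}),\qquad 2k_0k_1(r+r^{-1}),\qquad k_0^2\bigl(3(r+r^{-1})+r^2+r^{-2}\bigr).
\]

Let $2T$, $2O$, $2I\subset SU(2)$ be the binary tetrahedral, octahedral and icosahedral groups. We recall the following description of $\wti W^+$, see \cite{CS}. For $H_3$, it is $2I$, and $S$ is its natural representation $2$. For $H_4$, it is $2I\times2I$. For $F_4$, it is $\{(g,g')\in2O\times2O: g^{-1}g'\in2T\}$. In the last two cases $S=2\boxtimes1+1\boxtimes2$, and a reflection interchanges the two factors. Moreover $r=(g,g')$, where both $g$ and $g'$ have eigenvalues $e^{\pm\pi\sqrt{-1}/m}$.

We label irreducible representations by their dimensions. Tensoring with $2$ gives the sum of the neighbors in the McKay graph. These graphs are
\[
\begin{aligned}
2I:&\quad 1-2-3-4-5-6-4'-2',&&\text{with $3'$ joined to $6$},\\
2O:&\quad 1^+-2^+-3^+-4-3^--2^--1^-,&&\text{with $2_0$ joined to $4$}.
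\end{aligned}
\]
In type $F_4$, let $k$, $k'$ be the two parameters, and put $\Sigma=k^2+k'^2$ and $\Pi=\sqrt2kk'$. Let $\rho$ be the irreducible two-dimensional representation of $W(F_4)$ on which the reflections with parameter $k$ act trivially. Define $\rho'$ in the same way with $k'$. In types $H_3$ and $H_4$, let $V'$ be the Galois conjugate of $V$.

\begin{proposition}\label{p:FH}
Let the parameter function be nonzero. Up to tensoring with $\sgn$, the flat $W$-types are:
\begin{enumerate}
\item in type $H_3$: $\triv$ and $V'$;
\item in type $H_4$: $\triv$, $V'$, $\wedge^2V'$ and the nine-dimensional constituent of $\operatorname{Sym}^2V'$;
\item in type $F_4$: those given by Table \ref{tab:F4}.
\end{enumerate}
\end{proposition}

\begin{proof}
For a representation $a$ of $2I$, let $u_a,v_a,w_a$ be its traces, divided by $\dim a$, on the elements with eigenvalue angles $\pi/3$, $\pi/5$, $2\pi/5$. There are $20$, $12$ and $12$ such elements.

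(1) There are $15$ positive roots, $10$ subsystems $A_2$ and $6$ subsystems $I_2(5)$. So for $k=1$, formula (\ref{e:f}) gives $f(a)=15+20u_a+36v_a+12w_a$. For $a=2,4,6,2'$, the values are $31+12\sqrt5$, $16$, $11$, $31-12\sqrt5$. They are distinct. Hence $\sigma$ is flat exactly when its restriction to $2I$ is an end of the McKay graph, that is, $1$ or $3'$.

(2) The corresponding numbers are $60$, $200$ and $72$, so
\[
f(a\boxtimes b)=60+400u_au_b+432v_av_b+144w_aw_b .
\]
This is symmetric in $a$ and $b$. Its values on the genuine representations are:
\[
\begin{array}{c|cccc}
&2&4&6&2'\\ \hline
1&332+144\sqrt5&32&12&332-144\sqrt5\\
3&132+48\sqrt5&72+24\sqrt5&52-16\sqrt5&12\\
5&20&80&60&20\\
4'&92-36\sqrt5&17&72&92+36\sqrt5\\
3'&12&72-24\sqrt5&52+16\sqrt5&132-48\sqrt5
\end{array}
\]
The constituents of $(a\boxtimes b)\otimes S$ are obtained by replacing $a$ or $b$ by a neighbor. In every row and column of the table, two vertices with a common neighbor give different values. So if $a\boxtimes b$ occurs in a flat $W$-type, both $a$ and $b$ are ends of the graph. Up to interchanging the factors, this leaves $1\boxtimes1$, $2'\boxtimes2'$, $3'\boxtimes3'$ and $1\boxtimes3'$. The first three are flat by symmetry. The last is flat because $f(2\boxtimes3')=12=f(1\boxtimes6)$.

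(3) There are $12$ positive roots and $16$ subsystems $A_2$ for each parameter, and $18$ subsystems $B_2$. Let $u_a$, $v_a$ now be the normalized traces of a representation of $2O$ at the angles $\pi/3$, $\pi/4$. For $a=1^\pm,2^\pm,3^\pm,4,2_0$, the pair $(u_a,v_a)$ equals
\[
(1,\pm1),\quad(\tfrac12,\pm\tfrac1{\sqrt2}),\quad(0,\pm\tfrac13),\quad(-\tfrac14,0),\quad(-\tfrac12,0).
\]
The restriction of $a\boxtimes b$ to $\wti W^+$ is unchanged if all the signs $\pm$ in $a$ and $b$ are reversed. It is irreducible unless $a,b\in\{2_0,4\}$. In the irreducible genuine case, (\ref{e:f}) gives $f=12\Sigma+32\Sigma u_au_b+72kk'v_av_b$. Thus
\[
\begin{gathered}
f(1^+\boxtimes2^\pm)=28\Sigma\pm36\Pi,\qquad f(3^+\boxtimes2^\pm)=12\Sigma\pm12\Pi,\\
f(1^+\boxtimes4)=f(2_0\boxtimes2^+)=4\Sigma,\qquad f(3^+\boxtimes4)=12\Sigma .
\end{gathered}
\]
The reducible cases are obtained from $2_0\boxtimes2_0=\rho+\rho'$ by tensoring with $2^+\boxtimes1^+$, $1^+\boxtimes2^+$ and $V=2^+\boxtimes2^+$. On $\rho\otimes(2^+\boxtimes1^+)$, the three kinds of elements $r$ have normalized traces $\frac12$, $-\frac14$, $0$. So $f=28k^2+4k'^2$ there. Table \ref{tab:F4} now follows from the McKay graph.
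\end{proof}

\begin{table}[h]
\caption{$F_4$. The first column gives a constituent of $\sigma$ on $\wti W^+$. For $\rho'$ and $V\otimes\rho'$, interchange $k$ and $k'$.}\label{tab:F4}
\begin{tabular}{|c|c|c|c|}
\hline
constituent&$\dim\sigma$&eigenvalues of $f$ on $\sigma\otimes S$&flat when\\
\hline
$1^+\boxtimes1^\pm$&$1$&$28\Sigma\pm36\Pi$&always\\
$\rho$&$2$&$28k^2+4k'^2$&always\\
$1^+\boxtimes2_0$&$4$&$4\Sigma$&always\\
$2^+\boxtimes2^\pm$&$4$&$28\Sigma\pm36\Pi,\ 12\Sigma\pm12\Pi$&$2\Sigma\pm3\Pi=0$\\
$1^+\boxtimes3^\pm$&$6$&$28\Sigma\pm36\Pi,\ 12\Sigma\pm12\Pi,\ 4\Sigma$&$2\Sigma\pm3\Pi=0$\\
$V\otimes\rho$&$8$&$28k^2+4k'^2,\ 12\Sigma$&$k'^2=2k^2$\\
$3^+\boxtimes3^\pm$&$9$&$12\Sigma\pm12\Pi,\ 12\Sigma$&$kk'=0$\\
$2_0\boxtimes3^+$&$12$&$4\Sigma,\ 12\Sigma,\ 28k^2+4k'^2,\ 4k^2+28k'^2$&never\\
$2^+\boxtimes4$&$16$&$4\Sigma,\ 12\Sigma,\ 12\Sigma+12\Pi,\ 12\Sigma-12\Pi$&never\\
\hline
\end{tabular}
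\end{table}

In types $E_7$ and $E_8$ we again have $-1\in W$, and the parameter can be scaled to $1$. So the flat types are those of \cite{BM3}. This completes the proof of Theorem \ref{t:main}.

\section{Representations with one $K$-type}

\subsection{Arbitrary infinitesimal character}
Let $G$ be a split adjoint simple group over a $p$-adic field, and let $K$ be a hyperspecial subgroup containing an Iwahori subgroup $\mathcal I$. The dual group $G^\vee$ is simply connected. Let $T^\vee$ be a maximal torus in it.

We recall the reduction to real infinitesimal character \cite{L,BM2}; see also \cite{So}. The irreducible representations of $G$ with $\mathcal I$-fixed vectors are parameterized by pairs $(t,X)$. Here $t$ is a compact element of $T^\vee$, taken up to $W$. The module $X$ is simple, with real central character, over the equal parameter graded Hecke algebra of $Z_{G^\vee}(t)$. The Weyl group of $Z_{G^\vee}(t)$ is the stabilizer $W_t$. The $K$-types with $\mathcal I$-fixed vectors correspond to the $W$-types, and their multiplicities are those in $\Ind_{W_t}^WX$. The parameterization preserves unitarity.

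\begin{theorem}\label{t:padic}
The representation attached to $(t,X)$ has a single $K$-type with $\mathcal I$-fixed vectors if and only if either $t$ is central and $X$ is as in Theorem \ref{t:main}, or $X$ is flat and one of the following holds.
\begin{enumerate}
\item $G^\vee=Sp(2n)$, $Z_{G^\vee}(t)=Sp(2a)\times Sp(2b)$ with $a,b\geq1$, and $X=(\lambda\times0)\boxtimes(0\times\mu)$ or $(0\times\lambda)\boxtimes(\mu\times0)$, for any partitions $\lambda$ of $a$ and $\mu$ of $b$.
\item $G^\vee=Spin(2n+1)$, $Z_{G^\vee}(t)=Spin(2n)$, and $X=(R\times R)^\pm$ for a rectangle $R$ with $n/2$ boxes.
\item $G^\vee=F_4$, $Z_{G^\vee}(t)=Spin(9)$, and $X=\kappa\times0$ or $0\times\kappa$, where $\kappa=(3,1)$ or $(2,1,1)$.
\end{enumerate}
The $K$-type always has multiplicity one. The representations in (1)--(3) are unitary.
\end{theorem}

\begin{proof}
For central $t$ this is Theorem \ref{t:main}. Suppose that $t$ is not central and that $\Ind_{W_t}^WX$ is isotypic.

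We claim that $\al(t)=1$ for every long root $\al$ of $G^\vee$, where all roots count as long in the simply laced case. Otherwise $s_\al\notin W_t$. Lemma \ref{l:coset} then gives a long root $\beta\ne\pm\al$ with $s_\al t=s_\beta t$, that is, $\al^\vee(\al(t))=\beta^\vee(\beta(t))$. The short coroots $\al^\vee,\beta^\vee$ form a basis of the coroot lattice of the rank two Levi subgroup that they span. This lattice is a direct summand of the cocharacter lattice of $T^\vee$. Hence $\al(t)=1$, which proves the claim.

In particular, $G^\vee$ is not simply laced, and $-1\in W$. This element acts on the induced representation by a scalar, so it lies in $W_t$ and acts on $X$ by a scalar. Since it anticommutes with the $\wti\om$, the module $X$ is flat and irreducible over $W_t$. Also $t^2=1$. This excludes $G_2$, where the claim puts $t$ in the center of $SL(3)$. In the other types, the claim leaves exactly the centralizers in (1)--(3).

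In case (1), let $i\le a<j$. The coset $s_{ij}W_t$ contains just two reflections, $s_{ij}$ and $s_{ij}t_it_j$. By Lemma \ref{l:coset}, $t_it_j=-1$ on $X$, so $X$ has the stated form. Conversely, these types are flat by Proposition \ref{p:B}, and they induce irreducibly.

In case (2), an irreducible representation of $W(D_n)$ induces to an isotypic representation of $W(B_n)$ exactly when it is some $(\lambda\times\lambda)^\pm$. The induced representation is then irreducible. By Proposition \ref{p:B}, $(\lambda\times\lambda)^\pm$ is flat exactly when $\lambda$ is a rectangle.

In case (3), the subgroup $W(D_4)\subset W_t$ is normal in $W$, with quotient $S_3$. Let $\tau$ be a constituent of $X$ on $W(D_4)$. If $\tau$ is $W$-invariant, then $X|_{W_t}$ extends to $W$, and the induced representation is its tensor product with $\Ind_{W_t}^W\triv$. This is not isotypic. The other $\tau$ form two orbits of size three, through $(3,1)\times0$ and $(2,1,1)\times0$. If the stabilizer of $\tau$ is not $W_t$, then the induced representation is $\Ind_{W(D_4)}^W\tau$, a sum of two nonisomorphic types. If the stabilizer is $W_t$, it is irreducible by Clifford theory. This gives the four stated types, which are flat by Proposition \ref{p:B}.

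Finally, flat modules with real parameters are unitary.
\end{proof}

\begin{thebibliography}{BCT}

\bibitem[Al]{Al} D.~Alvis, \emph{Induce/restrict matrices for exceptional Weyl groups}, preprint.

\bibitem[AL]{AL} D.~Alvis, G.~Lusztig, \emph{On Springer's correspondence for simple groups of type $E_n$ $(n=6,7,8)$}, Math. Proc. Cambridge Philos. Soc. 92 (1982), 65--78.

\bibitem[BCT]{BCT} D.~Barbasch, D.~Ciubotaru, P.~Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. 209 (2012), 197--227.

\bibitem[BM1]{BM1} D.~Barbasch, A.~Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. 98 (1989), 19--37.

\bibitem[BM2]{BM2} D.~Barbasch, A.~Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. 6 (1993), 611--635.

\bibitem[BM3]{BM3} D.~Barbasch, A.~Moy, \emph{Classification of one $K$-type representations}, Trans. Amer. Math. Soc. 351 (1999), 4245--4261.

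\bibitem[Bo]{Bo} A.~Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976), 233--259.

\bibitem[BoM]{BoM} W.~Borho, R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981), 707--710.

\bibitem[Ca]{Ca} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[Ch1]{Ch1} K.~Y.~Chan, \emph{Spin representations of real reflection groups of non-crystallographic root systems}, arXiv:1204.2785.

\bibitem[Ch2]{Ch2} K.~Y.~Chan, \emph{A vanishing theorem for Dirac cohomology of standard modules}, Adv. Math. 325 (2018); arXiv:1610.00137.

\bibitem[Che]{Che} Q.~Chen, \emph{The extension groups of one $K$-type representations of graded Hecke algebra}, arXiv:2611.04535.

\bibitem[C1]{C1} D.~Ciubotaru, \emph{Spin representations of Weyl groups and the Springer correspondence}, J. Reine Angew. Math. 671 (2012), 199--222.

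\bibitem[C2]{C2} D.~Ciubotaru, \emph{Dirac cohomology for symplectic reflection algebras}, Selecta Math. 22 (2016), 111--144.

\bibitem[C3]{C3} D.~Ciubotaru, \emph{One-$W$-type modules for rational Cherednik algebra and cuspidal two-sided cells}, arXiv:1503.07890.

\bibitem[CM]{CM} D.~Ciubotaru, A.~Moy, \emph{Dirac cohomology of one-$W$-type representations}, Proc. Amer. Math. Soc. 143 (2015), 1001--1013. Sections and tables are cited from arXiv:1208.4664.

\bibitem[COT]{COT} D.~Ciubotaru, E.~Opdam, P.~Trapa, \emph{Algebraic and analytic Dirac induction for graded affine Hecke algebras}, J. Inst. Math. Jussieu 13 (2014), 447--486.

\bibitem[CS]{CS} J.~Conway, D.~Smith, \emph{On quaternions and octonions}, A K Peters, 2003.

\bibitem[EP]{EP} A.~Elashvili, D.~Panyushev, \emph{A classification of the principal nilpotent pairs in simple Lie algebras and related problems}, arXiv:math/9909082.

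\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Principal nilpotent pairs in a semisimple Lie algebra I}, Invent. Math. 140 (2000), 511--561.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987), 153--215.

\bibitem[L]{L} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[OV]{OV} A.~Okounkov, A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996), 581--605.

\bibitem[RS]{RS} A.~Ram, A.~Shepler, \emph{Classification of graded Hecke algebras for complex reflection groups}, Comment. Math. Helv. 78 (2003), 308--334.

\bibitem[So]{So} M.~Solleveld, \emph{Affine Hecke algebras and their representations}, arXiv:2009.03007.

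\end{thebibliography}

\end{document}
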